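# A short proof of the local-to-global criteria for p-group covers of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell determined when every p-group Galois algebra over k((t)) extends to a cover of a given punctured curve in characteristic p, and when such extensions are unique. We prove both criteria, with their converses, from one elementary lemma. The global cover is constructed as a subring of the local algebra. The proof uses no étale or group cohomology, no fundamental group, and no prior result on embedding problems. It applies to any subring of any field of characteristic p.

## 1. The theorem and earlier proofs

All rings are commutative $\mathbb F_p$-algebras, $G$ is a finite p-group, and $\wp(a)=a^p-a$. A *G-Galois algebra* over a ring $R$ is the coordinate ring of a $G$-torsor over $\operatorname{Spec}R$. It need not be connected.

For an inclusion of rings $R\subset K$, let $\psi_G$ be the functor $S\mapsto S\otimes_RK$ on $G$-Galois algebras, and let $\Psi_G$ be the induced map on isomorphism classes. The map $\wp$ is additive, so it acts on the additive group $K/R$.

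**Theorem.** *Let $R$ be a subring of a field $K$ of characteristic p, and let $G$ be a nontrivial finite p-group.*

**(A)** *$\Psi_G$ is surjective if and only if $\wp$ is surjective on $K/R$, that is, $K=\wp(K)+R$.*

**(B)** *$\Psi_G$ is injective if and only if $\wp$ is injective on $K/R$, that is, $\wp(K)\cap R=\wp(R)$. In this case $\psi_G$ is fully faithful.*

*In particular, each property holds for $G$ if and only if it holds for $\mathbb Z/p\mathbb Z$, and $\psi_G$ is an equivalence if and only if $\Psi_G$ is bijective.*

The two forms of the condition in (B) agree because the kernel of $\wp$ on $K$ is $\mathbb F_p\subset R$.

Let $Y$ be a smooth proper connected curve over any field $k$ of characteristic p, and let $y\in Y(k)$ have uniformizer $t$. For
$$R=\mathcal O(Y\setminus\{y\}),\qquad K=k((t)),$$
the Theorem gives the main results of Bell [1, Theorems 1.0.2, 1.0.4 and 4.2.2]. Her reformulation in terms of $H^1(Y,\mathcal O_Y)$ is recovered in §5.

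### Previous work

Harbater [6] treated curves over algebraically closed fields. Katz [8, §1.4] proved the equivalence for $Y=\mathbb P^1$ over any field. Kedlaya [9, §§2.5–2.6] considered the two conditions on $K/R$ for general ring maps and settled the bijective case. Under surjectivity alone, he descends Artin–Schreier towers, but his statement does not descend the $G$-action.

Bell's proof uses exact sequences in nonabelian étale cohomology, the vanishing of $H^2_{\text{ét}}(-,\mathbb Z/p)$ on affine schemes, Lang's theorem, and a matrix description of covers extending work of Inaba.

The shortest earlier route I know is the cohomological method of Katz. One translates covers into homomorphisms from fundamental groups. Uniqueness then follows from Artin–Schreier theory and the Frattini argument. For existence, one takes a central subgroup $Z$ of order p, lifts a global $G/Z$-cover to some global $G$-cover, and twists the lift by a character to correct its local behaviour. For related inductions, see [7] and [5, Theorem 6.2].

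The substantial input in that route is the existence of the lift. It is either quoted as the vanishing of $H^2$, or proved by the method of Witt [11] and Saltman [10] (see [3, §3]). That method splits the 2-cocycle of the group extension, splits a resulting 1-cocycle, and then constructs a new ring and a $G$-action on it.

### What is new

The contribution is a proof that needs no preliminary lift. We look for the global algebra inside the given local algebra, where the $G$-action already exists. An explicit average supplies the next generator, and its possible corrections are the solutions of one equation $\wp(b)=c$ in $K/R$ (Lemma 2).

This one computation replaces the lifting theorem, the twisting step and the separate uniqueness argument. It also yields both converses. The lifting theorem over a field becomes a consequence, obtained from the inclusion $K\subset\overline K$.

Induction through the centre is classical. So is averaging against an element of trace one, the device behind additive Hilbert 90. The trace criterion and Lemma 1 below are known (see [10] and [4, §§3–4]), and we include their short proofs.

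## 2. Preliminaries

We quote only the basic properties of Galois algebras [2], valid for every finite group in every characteristic:

- A ring $B$ with a $G$-action is Galois over $B^G$ if and only if, for every maximal ideal $\mathfrak m$ of $B$, the inertia group $\{g: gb-b\in\mathfrak m\text{ for all }b\in B\}$ is trivial.
- Galois algebras are flat and remain Galois under base change. Their trace $\operatorname{tr}_G=\sum_{g\in G}g:B\to B^G$ is surjective.
- An equivariant algebra map between $G$-Galois algebras over the same ring is an isomorphism.

For a p-group in characteristic p we obtain the following.

**Trace criterion.** *$B$ is Galois over $B^G$ if and only if it contains an element of trace 1.*

Indeed, suppose $\operatorname{tr}_G(e)=1$. For any subgroup $H$, grouping the sum by cosets gives $1=\operatorname{tr}_H(b)$ for some $b$. If $H$ is the inertia group at $\mathfrak m$, then $1\equiv|H|b\pmod{\mathfrak m}$, so $H=1$.

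It follows that a $G$-Galois algebra $B$ is also $H$-Galois over $B^H$. For $N$ normal in $G$, the ring $B^N$ is $G/N$-Galois, since $\operatorname{tr}_G=\operatorname{tr}_{G/N}\circ\operatorname{tr}_N$.

**Lemma 1.** *Let $Z=\langle z\rangle$ have order p, and let $B$ be $Z$-Galois over $B^Z$. There is $u\in B$ with $zu=u+1$. For any such $u$, the elements $1,u,\dots,u^{p-1}$ form a basis of $B$ over $B^Z$, and $\operatorname{tr}_Z(-u^{p-1})=1$.*

*Proof.* The $B^Z$-linear map $\Delta=z-1$ satisfies $\Delta^p=0$ and $\Delta^{p-1}=\operatorname{tr}_Z$. If $\operatorname{tr}_Z(w)=1$, take $u=\Delta^{p-2}w$.

Whenever $\Delta u=1$, we have $\Delta^iu^i=i!$, which is a unit for $i<p$. Thus $\Delta^i:\ker\Delta^{i+1}\to B^Z$ shows that $\ker\Delta^{i+1}/\ker\Delta^i$ is free on $u^i$. This gives the basis. Finally, $\operatorname{tr}_Z(u^{p-1})=(p-1)!=-1$. ∎

## 3. The key lemma

Let $R\subset K$ be rings and let $L$ be a $G$-Galois algebra over $K$. A **model** of $L$ over $R$ is a $G$-stable subring $S\subset L$ that has $S^G=R$ and contains an element of trace 1.

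A model is Galois over $R$, so $S\otimes_RK\to L$ is an isomorphism. Conversely, a $G$-Galois algebra $S$ over $R$ is flat, so it embeds in $S\otimes_RK$ as a model. Thus *$L$ lies in the image of $\Psi_G$ exactly when it has a model.*

**Lemma 2.** *Let $Z=\langle z\rangle\subset G$ be central of order p, and let $T$ be a model of the $G/Z$-Galois algebra $L^Z$. There is $c\in K/R$ such that the models $S$ of $L$ with $S^Z=T$ are in bijection with the solutions $b\in K/R$ of $\wp(b)=c$.*

*Proof.* For $a,a'\in L$, write $a\equiv a'$ if $a-a'\in T$. This relation is preserved by sums, by $G$, by $\wp$, and by multiplication by elements of $T$. On $K$ it is congruence modulo $R$. Call $a$ *almost invariant* if $ga\equiv a$ for all $g\in G$.

Choose coset representatives $g_i$ for $G/Z$ and an element $e\in T$ with $\sum_i g_i(e)=1$. For $a\in L$, put
$$P(a)=\sum_i g_i(ea).$$

*Step 1. Every almost invariant $a\in L^Z$ is congruent to an element of $K$.*

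Indeed, $P(a)=\operatorname{tr}_{G/Z}(ea)$ lies in $K$, and $P(a)\equiv\sum_i g_i(e)\,a=a$.

*Step 2. There is an almost invariant $x\in L$ with $zx=x+1$.*

By Lemma 1, choose $u\in L$ with $zu=u+1$, and put $x=P(u)$. Since $z$ is central and $z(eu)=eu+e$, we have $zx=x+1$. Since $z(eu)\equiv eu$, the class of $g(eu)$ modulo $T$ depends only on the coset $gZ$. So $G$ permutes the summands of $x$ modulo $T$, and $x$ is almost invariant.

Now $\wp(x)$ is almost invariant and fixed by $z$. By Step 1, there is $c\in K$ with $\wp(x)\equiv c$. We show that the required bijection is
$$b\longmapsto T[x-b].$$
This ring depends only on the class of $b\in K$ modulo $R$.

*Step 3. Solutions give distinct models.*

Suppose $b\in K$ and $\wp(b)\equiv c$. Put $v=x-b$ and $S=T[v]$. The ring $S$ is $G$-stable because $v$ is almost invariant. As $v^p-v\in T$, it is spanned over $T$ by $1,v,\dots,v^{p-1}$. By Lemma 1 these elements form a basis of $L$ over $L^Z$. Hence $S^Z=T$ and $S^G=R$. Also
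$$\operatorname{tr}_G(-ev^{p-1})=\operatorname{tr}_{G/Z}(e)=1,$$
so $S$ is a model. If $b'$ gives the same model, then $b-b'\in S\cap K=R$.

*Step 4. Every model $S$ with $S^Z=T$ arises in this way.*

By Lemma 1, $S=T[v]$ with $zv=v+1$. The elements $\wp(v)$ and $gv-v$ of $S$ are fixed by the central element $z$, so they lie in $T$. Therefore $x-v$ is an almost invariant element of $L^Z$. By Step 1, $x-v\equiv b$ for some $b\in K$. Then $S=T[x-b]$, and $\wp(b)\equiv\wp(x)-\wp(v)\equiv c$. ∎

**Corollary 3.** *Let $N$ be normal in $G$, and let $T$ be a model of $L^N$. If $\wp$ is surjective on $K/R$, then $L$ has at least one model $S$ with $S^N=T$. If $\wp$ is injective on $K/R$, it has at most one.*

*Proof.* Induct on $|N|$, the case $N=1$ being trivial. A nontrivial normal subgroup of a p-group meets the centre, so $N$ contains a subgroup $Z$ of order p that is central in $G$. To choose $S$ is to choose a model $T'$ of $L^Z$ with $(T')^{N/Z}=T$, and then a model $S$ of $L$ with $S^Z=T'$. Apply the induction hypothesis to the first choice and Lemma 2 to the second. ∎

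## 4. Proof of the Theorem

**Sufficiency in (A) and (B).** Apply Corollary 3 with $N=G$ and $T=R$.

If $\wp$ is surjective on $K/R$, every $L$ has a model, so $\Psi_G$ is surjective.

Suppose $\wp$ is injective on $K/R$. Let $\varphi:S_1\otimes_RK\to S_2\otimes_RK$ be a morphism, hence an isomorphism, of $G$-Galois algebras. Then $\varphi(S_1)$ and $S_2$ are models of the same algebra, so they are equal. Thus $\varphi$ comes from a unique isomorphism $S_1\to S_2$. So $\psi_G$ is fully faithful and $\Psi_G$ is injective.

For the converses, write $\operatorname{Map}(G,A)$ for the split $G$-Galois algebra over a ring $A$, with action $(gf)(h)=f(hg)$.

**Necessity in (B).** Suppose $\wp$ is not injective on $K/R$. The algebra $L=\operatorname{Map}(G,K)$ has the model $S_0=\operatorname{Map}(G,R)$. Choose a central subgroup $Z$ of order p and apply Lemma 2 with $T=S_0^Z$. The equation $\wp(b)=c$ has one solution, and therefore has another. So $L$ has a model $S\ne S_0$.

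An isomorphism $S_0\to S$ would extend to a $K$-algebra automorphism of $L$. Every such automorphism permutes the factors of $L$, and so preserves $S_0$. Hence $S\not\cong S_0$, and $\Psi_G$ is not injective.

**Necessity in (A).** Suppose $\Psi_G$ is surjective, and let $a\in K$. Choose a normal subgroup $N$ of index p and a generator $\sigma$ of $G/N$. Let $G/N$ act on
$$E=K[X]/(X^p-X-a)\qquad\text{by}\qquad \sigma X=X+1.$$
This Galois algebra splits over an algebraic closure $\overline K$. It is therefore a model over $K$ of $\operatorname{Map}(G/N,\overline K)=\operatorname{Map}(G,\overline K)^N$. Since $\wp$ is surjective on $\overline K$, Corollary 3 for the inclusion $K\subset\overline K$ gives a $G$-Galois algebra $L$ over $K$ with $L^N=E$.

By hypothesis, $L$ has a model $S$ over $R$. By Lemma 1, there is $v\in S^N\subset E$ with $\sigma v=v+1$. Both $X-v$ and $\wp(v)$ are fixed by $\sigma$, so $X-v\in K$ and $\wp(v)\in R$. Therefore
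$$a=\wp(X-v)+\wp(v)\in\wp(K)+R.\qquad∎$$

## 5. The criteria in terms of the curve

Return to $R=\mathcal O(Y\setminus\{y\})$ and $K=k((t))$. Let $F$ be the map on $H^1(Y,\mathcal O_Y)$ induced by $f\mapsto f^p$.

**Corollary 4** (cf. [1, Corollary 4.2.3]). *Let $G\neq1$. The map $\Psi_G$ is surjective, respectively injective, if and only if $F-1$ is surjective, respectively injective. The functor $\psi_G$ is an equivalence if and only if $F-1$ is bijective.*

*Proof.* As in [1], we use the description by principal parts,
$$H^1(Y,\mathcal O_Y)=K/(R+k[[t]]),$$
which holds because $Y\setminus\{y\}$ is affine. Under it, $F-1$ is induced by $\wp$. Since $R\cap k[[t]]=k$, there is an exact sequence
$$0\to tk[[t]]\to K/R\to H^1(Y,\mathcal O_Y)\to0.$$
On $tk[[t]]$ the map $\wp$ is bijective, with inverse $f\mapsto-\sum_{i\ge0}f^{p^i}$. So $\wp$ on $K/R$ and $F-1$ have isomorphic kernels and isomorphic cokernels. Apply the Theorem. ∎

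**Remark.** The arXiv text of [1] derives its uniqueness criterion using its Lemma 2.3.2, which asserts that an inclusion of p-groups $G\subset G'$ induces an injection $H^1(R,G)\to H^1(R,G')$. That assertion fails in general. Over $R=\mathbb F_2$ these sets are the sets of conjugacy classes, and the two generators of the cyclic group of order 4 become conjugate in the dihedral group of order 8. The proof above uses no result of [1] and shows that the uniqueness criterion is correct as stated.
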